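\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}

\title{An optimal form of Le Potier's vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $E$ be an ample vector bundle of rank $d$ on a compact complex manifold $X$ of dimension $n$. A partition $\lambda$ has weight $|\lambda|$, transpose $\tilde\lambda$ and Schur functor $\cS_\lambda$. If $R=(r_1,\dots,r_m)=\tilde\lambda$ is the list of its column lengths, we also write $\wedge_R$ for $\cS_\lambda$. Laytimi and Nahm \cite{LN2} showed that $H^{p,q}(X,\wedge_RE)$ is zero for $p+q-n>\sum r_i(d-r_i)$, and they left open the exact vanishing condition for ample $E$. We determine the best possible bound on $p+q-n$ for every partition, every rank and every value of $n-p$.

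The bound is read off from finitely many model spaces. For a manifold $Y$ with a simple normal crossing divisor $\partial$ and a vector bundle $\cV$, put
$$H^{p,q}_{\log}(Y,\cV)=H^q(Y,\Omega^p_Y(\log\partial)\otimes\cV).$$
Let $\PP(\cdot)$ denote the bundle of lines, and omit pull-backs from the notation. Consider the two operations
\begin{align*}
\sA:\ (Y,\partial,E)&\longmapsto\big(\PP(E\oplus\cO),\ \partial+\PP(E),\ (E\oplus\cO)/\cO(-1)\big),\\
\sB:\ (Y,\partial,E)&\longmapsto(Y,\ \partial,\ E\oplus\cO).
\end{align*}
A \emph{word of rank $d$} is a word $w$ in $\sA,\sB$ which begins with $\sB$ and contains $\sB$ exactly $d$ times. Apply its letters, from left to right, to a point with the zero bundle. The result is a tower of projective bundles $Y_w$ with a divisor $\partial_w$ and a globally generated bundle $Q_w$ of rank $d$. It compactifies a Schubert cell of a Grassmannian, and $Q_w$ is the pull-back of the universal quotient bundle.

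For $\lambda$ of length at most $d$ and $a\ge0$, define
$$D_\lambda(d,a)=\max\big\{\,p+q-\dim Y_w\ \big|\ H^{p,q}_{\log}(Y_w,\cS_\lambda Q_w)\ne0,\ \ \dim Y_w-p\le a\,\big\},$$
where $w$ runs over the words of rank $d$. Only words with at most $|\lambda|+a$ letters $\sA$ contribute (Corollary \ref{finite}), so this is a finite computation. The word $\sB^d$ shows that $D_\lambda(d,a)\geq0$.

\begin{thm}\label{main}
Let $\lambda^1,\dots,\lambda^t$ be non-zero partitions of lengths at most $d_1,\dots,d_t$ and of total weight $k$. Put
$$D(a)=\max_{a_1+\dots+a_t=a}\ \sum_{j=1}^tD_{\lambda^j}(d_j,a_j).$$

{\rm(i)} If $E_1,\dots,E_t$ are ample vector bundles of ranks $d_1,\dots,d_t$ on $X$, then
$$H^{p,q}\big(X,\otimes_{j=1}^t\cS_{\lambda^j}E_j\big)=0\quad\mbox{for}\quad p+q-n>D(n-p).$$
The same holds if the $E_j$ are nef and the product is twisted by an ample line bundle.

{\rm(ii)} Conversely, let $p\le n$, $q\le p-k^{3/2}$ and $0\le p+q-n\le D(n-p)$. Then this group is non-zero for some $X$ of dimension $n$ and some ample $E_j$ of ranks $d_j$.
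\end{thm}

Thus for fixed $n-p$ the bound is attained in every large dimension, and for $q\le p-k^{3/2}$ the vanishing condition is exact. For hooks the bound has a closed form.

\begin{thm}\label{hook}
Let $\lambda=(\alpha+1,1,\dots,1)$ have length $r\le d$. Let $\delta$ be the largest integer such that $\delta\le r$ and $\binom\delta2\le a$. Then
$$D_\lambda(d,a)=(\delta+\alpha)(d-r)+\alpha(\delta-1).$$
\end{thm}

The inequality $\le$ is the hook theorem of Nahm and Laytimi--Nahm, of which we get a short new proof. With Theorem \ref{main}, the equality gives the optimal bound explicitly for all products of exterior powers, symmetric powers and hooks of ample bundles. For an arbitrary Schur power we obtain the following.

\begin{corol}\label{cor}
Let $R=(r_1,\dots,r_m)$ with $r_1\le d$. If $E$ is ample, then
$$H^{p,q}(X,\wedge_RE)=0\quad\mbox{for}\quad p+q-n>\max\sum_{i=1}^m\delta_i(d-r_i),$$
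where the maximum is taken over the integers
$$1\le\delta_i\le r_i\quad\mbox{with}\quad\sum_{i=1}^m\binom{\delta_i}2\le a:=n-p.\eqno(*)$$
The optimal bound $D=D_{\tilde R}(d,a)$ has these properties.
\begin{itemize}
\item[(a)] If $a\ge\sum\binom{r_i}2$, then $D=\sum r_i(d-r_i)$. If $a<\sum\binom{r_i}2$ and $r_1<d$, then $D$ is strictly smaller.
\item[(b)] If $s$ is the maximum of $\sum\delta_i$ under $(*)$ and $d\ge2r_1-1$, then
$s(d-r_1)-2a\le D\le s(d-r_m)$.
\item[(c)] If all $r_i$ equal $r$ and $a=m\binom\delta2$ with $1\le\delta\le r$, then $D=m\delta(d-r)$.
\end{itemize}
\end{corol}

By (b), the explicit bound is optimal up to a constant independent of $d$. For $m$ columns of length $2$ and $p=n-1$ it is $(m+1)(d-2)$, where \cite{LN2} and \cite{C} give $2m(d-2)$.

These results have three limits. We have no closed formula for $D_\lambda(d,a)$ for general $\lambda$. For $q>p-k^{3/2}$ the bound is valid but need not be sharp. Finally, the improvement uses the ampleness of $E$, as in the open problem, whereas the bound of \cite{LN2} only needs that of $\wedge_RE$; Remark \ref{weak} combines the two kinds of hypothesis.

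The idea of the proof is as follows. Suppose that $E$ has a transversal section. Deformation to the normal cone of its zero locus \cite[Ch.~5]{F} breaks $X$ into two pieces. One is obtained by applying $\sA$ to the zero locus. The other is the blow-up of $X$, where $E$ degenerates to the result of applying $\sB$ to a bundle of rank $d-1$. By iteration one would reach the bundles $Q_w$. However, an ample bundle need not have sections. We therefore replace the zero locus by the total space of $E^*$, where the Kodaira--Akizuki--Nakano theorem still holds. The degeneration is replaced by the spectral sequence of a Kontsevich complex \cite{ESY,CY}.

Section 2 recalls earlier vanishing theorems. Section 3 introduces the auxiliary spaces, and section 4 contains the degeneration argument. In section 5 we compute cohomology groups on the towers $Y_w$ and on Grassmannians. The proofs are completed in section 6.

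\section{Some known results}

In this section $E$ has rank $d$ and $E_j$ has rank $d_j$.

\begin{thm}[Kodaira--Akizuki--Nakano \cite{AN}]\label{KAN}
For an ample line bundle $L$, one has $H^{p,q}(X,L)=0$ when $p+q>n$.
\end{thm}

The bounds for exterior powers originate with Le Potier \cite{LP1,LP2}.

\begin{thm}[Sommese \cite{S}, Laytimi--Nahm \cite{LN2,LN3}]\label{LN}
If $\otimes_j\wedge^{r_j}E_j$ is ample, its Dolbeault cohomology vanishes for $p+q-n>\sum r_j(d_j-r_j)$. If $\wedge_RE$ is ample, its Dolbeault cohomology vanishes for $p+q-n>\sum r_i(d-r_i)$.
\end{thm}

\begin{thm}[Ein--Lazarsfeld \cite{EL}]
For ample $E_j$, one has
$$H^{n,q}(X,\otimes_j\wedge^{r_j}E_j)=0\quad\mbox{when}\quad q>\sum(d_j-r_j).$$
\end{thm}

For ample $E_j$, Theorems \ref{main} and \ref{hook} give the optimal interpolation between these two bounds. The closest earlier results which depend on $n-p$ are the following three.

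\begin{thm}[Nahm, Laytimi--Nahm \cite{LN1,LN4}]
Let $E$ be ample, and define $\lambda$ and $\delta$ as in Theorem \ref{hook}, with $a=\min(n-p,n-q)$. Then
$$H^{p,q}(X,\cS_\lambda E)=0\quad\mbox{for}\quad p+q-n>(\delta+\alpha)(d-r)+\alpha(\delta-1).$$
\end{thm}

Optimality is shown in \cite{LN4} for some values of the parameters. For small $n-q$ this theorem can be stronger than Theorem \ref{main}.

\begin{thm}[Chaput \cite{C}]
Let $E$ be ample and let $\lambda^j=(\alpha_j+1,1,\dots,1)$ have length $r_j$. Put $\sigma=\sum\alpha_j$, and let $\delta$ be the largest integer with $\binom\delta2\le n-p$. Then
$$H^{p,q}(X,\otimes_j\cS_{\lambda^j}E)=0\quad\mbox{for}\quad p+q-n>(\delta+\sigma)\sum_j(d-r_j)+\sigma(\delta-1).$$
\end{thm}

Our bound is never larger. In it the factors have to share $n-p$, and $\alpha_j$ multiplies $d-r_j$ only for the same index $j$.

Twisting by the determinant gives stronger vanishing. The next theorem extends results of Griffiths and of Demailly \cite{D}.

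\begin{thm}[Manivel {\cite[Corollary B]{M}}]\label{Man}
Let $E$ be ample, $L$ a nef line bundle and $\lambda$ a partition of length $l$. Then
$$H^{p,q}(X,\cS_\lambda E\otimes(\det E)^{l+n-p}\otimes L)=0\quad\mbox{for}\quad p+q>n.$$
\end{thm}

The proofs of Theorems \ref{main} and \ref{hook} use only Theorem \ref{KAN} from this list.

\section{Basic definitions and tools}

A manifold carrying an ample bundle is projective, and we work with algebraic sheaves throughout. We say that $\nu$ \emph{interlaces} $\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots$. The module $\cS_\lambda(V\oplus\CC)$ is the direct sum of the $\cS_\nu V$ for these $\nu$.

\subsection{Coverings}

\begin{lem}\label{cover}
Let $Y$ be a projective manifold, $\partial=\sum\partial_i$ a simple normal crossing divisor, and $0<c_i<\kappa$ integers. There is a finite surjective morphism $g:\tilde Y\to Y$, with $\tilde Y$ smooth and $g^*\partial_i=\kappa\tilde\partial_i$, such that for every vector bundle $\cV$
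$$H^{p,q}_{\log}(Y,\cV)\quad\mbox{is a direct summand of}\quad H^{p,q}\big(\tilde Y,g^*\cV\otimes\cO(\textstyle\sum c_i\tilde\partial_i)\big).$$
\end{lem}

{\it Proof:} Kawamata's covering lemma \cite[3.19]{EV} provides $g$ with the $\tilde\partial_i$ reduced. We claim that pull-back and trace define maps
$$\Omega_Y^p(\log\partial)\longrightarrow g_*\big(\Omega^p_{\tilde Y}(\textstyle\sum c_i\tilde\partial_i)\big)\longrightarrow\Omega^p_Y(\log\partial).$$
The sheaves are locally free, so it suffices to check this in codimension one. Away from $\partial$, the trace of a holomorphic form is holomorphic. At a general point of $\tilde\partial_i$ the map is $y=x^\kappa$. The first arrow exists because $c_i\ge1$. The trace keeps only those terms $x^j$ and $x^j\,dx/x$ in which $\kappa$ divides $j$. Since $j\geq-c_i>-\kappa$, these have $j\ge0$, and the second arrow exists. The composition is multiplication by $\deg g$. \qed

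\medskip
The same argument shows that pull-back by any finite surjective morphism of projective manifolds is injective on Dolbeault cohomology. Lemma \ref{cover} with $c_i=\kappa\epsilon_i$ and Theorem \ref{KAN} give the following known statement, see \cite{AMPW}.

\begin{corol}\label{logKAN}
Let $L$ be a line bundle such that $L+\sum\epsilon_i\partial_i$ is ample for some rational numbers $0<\epsilon_i<1$. Then $H^{p,q}_{\log}(Y,L)=0$ for $p+q>\dim Y$.
\end{corol}

\subsection{Cones}

\begin{Def}\label{cone}
A \emph{cone} over $X$ consists of a projective manifold $Y\to X$ (its base), a nef bundle $F$ on $Y$, the total space $M$ of $F^*$, and a divisor $\Delta=\Delta_1+\dots+\Delta_l$ on $M$, built as follows. Start from $M=Y=X$, $F=0$, $l=0$, and perform finitely many steps of the two kinds below. In each step $E$ is a non-zero nef bundle on the current base $Y$.
\begin{itemize}
\item $M'$ has base $Y$, bundle $F\oplus E$, and divisor the pull-back of $\Delta$.
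\item $M''=M'\times_Y\PP(E)$ has base $\PP(E)$ and bundle $F\oplus E$. Its divisor is the pull-back of $\Delta$ plus
$\Delta_{l+1}=\{\phi(v)=0\}$, where $\phi\in E^*$ and $[v]\in\PP(E)$.
\end{itemize}
\end{Def}

On each fibre of $M\to Y$ the $\Delta_i$ are hyperplanes with independent equations. Scaling the fibres grades all sheaves of forms on $M$ and their cohomology by \emph{weight}, linear functions having weight $1$.

\begin{lem}\label{conelem}
{\rm(i)} The part of weight $\mu$ of $\Omega^p_M(\log\Delta)$ is zero if $p-\mu>\dim Y+l$.

{\rm(ii)} If $L$ is an ample line bundle on $X$, then $H^{p,q}_{\log}(M,L)=0$ for $p+q>\dim M$.
\end{lem}

{\it Proof:} (i) Locally over $Y$, the bundle $\Omega^1_M(\log\Delta)$ has a basis with $\dim Y+l$ elements of weight $0$ and all others of weight $1$. Functions have non-negative weights.

(ii) If $F=0$, this is Theorem \ref{KAN}. Otherwise let $\bar M=\PP(F^*\oplus\cO)$ and $M_\infty=\bar M\setminus M$. The line bundle $\cO(1)=\cO(M_\infty)$ is nef, and it is ample over $Y$. The base $Y$ is a tower of $l$ projective bundles over $X$, with relatively ample tautological bundles $\cO_i(1)$. The closures $\bar\Delta_i\in|\cO(1)\otimes\cO_i(1)|$ form a simple normal crossing divisor $\bar\Delta$.

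Choose rational numbers $1\gg\epsilon_1\gg\dots\gg\epsilon_l>0$ such that $A=L+\sum\epsilon_i\cO_i(1)$ is ample on $Y$. For every $j\ge1$ the class
$$L+jM_\infty+\sum\epsilon_i\bar\Delta_i=A+\Big(j+\sum\epsilon_i\Big)\cO(1)$$
is ample on $\bar M$. By Corollary \ref{logKAN},
$$H^q\big(\bar M,\Omega^p_{\bar M}(\log\bar\Delta)\otimes L(jM_\infty)\big)=0\quad\mbox{for}\quad p+q>\dim M.$$
The group $H^{p,q}_{\log}(M,L)$ is the direct limit of these groups over $j$. \qed

\begin{Def}
Let $M$ be a cone with base $Y$, let $E$ be a bundle on $Y$, and let $u$ be a word in $\sA,\sB$. Applying $u$ to $(Y,\emptyset,E)$ gives a triple $(T,\partial,E_u)$. We put
$$Z=Z(M,E,u)=M\times_YT,\qquad N(Z)=\dim T+l,$$
and equip $Z$ with the divisor $\Delta+\partial$. For a bundle $\cV$ on $T$, we say that $(Z,\cV)$ has a \emph{class of type $(a,\tau)$} if the part of weight $\mu$ of $H^{p,q}_{\log}(Z,\cV)$ is non-zero for some $p,q,\mu$ with
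$$a=N(Z)-p+\mu,\qquad\tau=p+q-\dim Z.$$
\end{Def}

For the empty word this applies to $M$ itself. For $X$ and for the towers $Y_w$ the weight is zero and $N$ is the dimension. Lemma \ref{conelem} says that every class of $(M,L)$ has $a\ge0$ and $\tau\le0$.

\section{On the degeneration of a vector bundle}

Fix a partition $\lambda$ and a vector bundle $W$ on $X$. Every space $Z(M,E,u)$ is taken with the coefficient bundle $\cS_\lambda E_u\otimes W$.

\begin{prop}\label{step}
Let $E$ be nef of rank $e\ge1$ on the base $Y$ of $M$. Let $M',M''$ be as in Definition \ref{cone}, and let $E''=E/\cO(-1)$ on $\PP(E)$. If $Z=Z(M,E,u)$ has a class of type $(a,\tau)$, then so does at least one of
$$Z_1=Z(M',E,\sA u),\qquad Z_2=Z(M'',E'',\sB u).$$
\end{prop}

{\it Proof:} \emph{The three spaces.} Put $P=\PP(E\oplus\cO)$, $P_\infty=\PP(E)$ and $E'=(E\oplus\cO)/\cO(-1)$. Let $T\to P$ be obtained by applying $u$ to $(P,\emptyset,E')$. Then $Z_1=M'\times_YT$. Call its coefficient bundle $\cV$.

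The operations $\sA,\sB$ commute with base change. On $P_\infty$ we have $E'=E''\oplus\cO$. Hence $Z_2$ is the component of the boundary of $Z_1$ which lies over $P_\infty$, and its coefficient bundle is the restriction of $\cV$. On $P\setminus P_\infty$, which is the total space of $E$, the natural map $E\to E'$ is an isomorphism. Hence $Z_1\setminus Z_2$ is the total space of $E^*\oplus E$ over $Z$, and there the boundary and $\cV$ are pulled back from $Z$. We have
\begin{equation}\label{dims}
\dim Z_1=\dim Z_2+1=\dim Z+2e,\qquad N(Z_1)=N(Z_2)=N(Z)+e.
\end{equation}
Write $\Omega^\bullet,\Omega_1^\bullet,\Omega_2^\bullet$ for the logarithmic forms on $Z,Z_1,Z_2$. On $Z_1$ consider the rational function
$$f=\phi(v)/v_0,\qquad\phi\in E^*,\quad[v:v_0]\in P.$$

\emph{The complex near $Z_2$.} Choose a local generator $(v,v_0)$ of $\cO(-1)$, and put $x=\phi(v)$, $y=v_0$. Then $f=x/y$ and $Z_2=\{y=0\}$. The boundary of $Z_2$ is cut out by the other boundary components of $Z_1$ and by $\{x=0\}$. Since $v\ne0$ near $Z_2$, the function $x$ is a linear coordinate on the fibres of $E^*$. Thus $\Omega^1_1$ has a local basis $dx,\ dy/y,\ \omega_1,\omega_2,\dots$ such that $dx/x,\ \omega_1,\omega_2,\dots$ is a basis of $\Omega_2^1$.

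Define an $\cO$-linear map
$$\rho:\Omega_1^1\to\Omega_2^1,\qquad\rho(\omega)=\Big(\omega+g\,\frac{df}f\Big)\Big|_{Z_2},$$
where $g$ is a local function extending the residue of $\omega$ along $Z_2$. The result does not depend on $g$, since $y\,df/f$ restricts to zero. The map $\rho$ restricts $dx$ and the $\omega_i$, and it sends $dy/y$ to $dx/x$. Its exterior powers give exact sequences
\begin{equation}\label{ses}
0\longrightarrow K^i\longrightarrow\Omega_1^i\longrightarrow\Omega_2^i\longrightarrow0.
\end{equation}
Put $\theta=y\,df=dx-x\,dy/y$, and let $\Theta$ be the span of $dy/y,\omega_1,\omega_2,\dots$. Then $\Omega^1_1=\cO\theta\oplus\Theta$ and $\rho(\theta)=0$, so
$$K^i=y\cdot\wedge^i\Theta\ \oplus\ \theta\wedge(\wedge^{i-1}\Theta).$$
Multiplication by $df=\theta/y$ kills the second summand, and it maps the first one isomorphically onto the second summand of $K^{i+1}$. Thus $(K^\bullet,df\wedge)$ is a complex on $Z_1$ which is exact near $Z_2$. It is the Kontsevich complex of $f$.

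\emph{The complex away from $Z_2$.} Here $K^\bullet=\Omega_1^\bullet$. In a local frame of $E$ we have $f=\sum_{j=1}^e\phi_jv_j$. The complex is the tensor product of $\Omega^\bullet$, with zero differential, and the Koszul complex of the regular sequence $v_1,\dots,v_e,\phi_1,\dots,\phi_e$. Its cohomology is therefore supported on the zero section $Z$, where it equals
$$\Omega^\bullet\wedge\eta,\qquad\eta=d\phi_1\wedge dv_1\wedge\dots\wedge d\phi_e\wedge dv_e.$$
The class of a closed form is its $\eta$-component modulo the ideal $(v,\phi)$. A change of frame alters $\eta$ only by forms with coefficients in this ideal, because the determinants for $E$ and $E^*$ cancel. Hence the identification is global:
\begin{equation}\label{coh}
\mathcal H^{i+2e}(K^\bullet\otimes\cV)\simeq\Omega^i\otimes\cV|_Z.
\end{equation}

\emph{The gradings.} The morphism $Z_1\to T$ is affine, so we may regard all these sheaves as sheaves on $T$. They are bigraded by the weight on $M$ and by the degree in $\phi$, and the sum of the two is the weight on $M'$ and $M''$. The map $\rho$ preserves the bidegree, $df$ has bidegree $(0,1)$, and $\eta$ has bidegree $(0,e)$.

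Suppose that the given class on $Z$ lies in $H^{p,q}_{\log}$ and has weight $\mu$. Let $C^i$ be the part of $K^i\otimes\cV$ of bidegree $(\mu,\,i-p-e)$. The $C^i$ form a bounded subcomplex. By \eqref{coh} it has a single cohomology sheaf, in degree $p+2e$, namely the part of weight $\mu$ of $\Omega^p\otimes\cV|_Z$. Its hypercohomology in degree $p+q+2e$ is therefore non-zero. Hence $H^{q'}(C^{p'})\ne0$ for some $p',q'$ with
$$p'+q'=p+q+2e.$$
This group has total weight $\mu'=\mu+p'-p-e$, so that
$$p'-\mu'=p-\mu+e.$$
By \eqref{ses}, one of $H^{p',q'}_{\log}(Z_1,\cV)$ and $H^{p',q'-1}_{\log}(Z_2,\cV)$ is non-zero in weight $\mu'$. By \eqref{dims}, the type is $(a,\tau)$ in both cases. \qed

\section{Cohomology groups on towers and Grassmannians}

We use Bott's theorem \cite{B} in the following form. On a Grassmannian of a vector space $V$, let $Q$ and $S$ be the universal quotient and subbundle. Let $\beta,\gamma$ be weakly decreasing integer sequences whose lengths are the ranks of $Q,S$. Consider the sequence $(\beta,\gamma)-(1,2,\dots,\dim V)$. If it has a repeated entry, then $\cS_\beta Q\otimes\cS_\gamma S$ has no cohomology. Otherwise there is exactly one non-zero group, whose degree is the number of inversions of this sequence. The group is $\cS_\psi V$, where $\psi$ is obtained by sorting the sequence in decreasing order and adding back $(1,2,\dots,\dim V)$.

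\begin{lem}\label{bott}
Let $\dim V=d\ge1$, and let $\lambda$ have length at most $d$. On $P=\PP(V\oplus\CC)$, with the divisor $\PP(V)$, the non-zero groups $H^{p,q}_{\log}(P,\cS_\lambda Q)$ are the following $GL(V)$-modules. First,
$$H^{0,0}_{\log}=\cS_\lambda(V\oplus\CC).$$
Second, for each $c\ge1$ such that $h=\tilde\lambda_c\ge c$,
$$H^{d-h+c,\,d-h}_{\log}=\cS_\beta(V\oplus\CC)\otimes\wedge^{h-c}V,$$
where $\beta=(\lambda_1-1,\dots,\lambda_h-1,\,c-1,\,\lambda_{h+1},\dots,\lambda_d)$.
\end{lem}

{\it Proof:} The logarithmic tangent bundle is the subsheaf $V\otimes\cO(1)$ of $T_P=Q(1)$. Hence the bundle of logarithmic $p$-forms is $\wedge^pV^*\otimes\cO(-p)$, and we apply Bott's theorem to $(\lambda_1,\dots,\lambda_d,p)$ with $0\le p\le d$. The case $p=0$ gives the first group.

Let $p\ge1$. There is cohomology in degree $d-h$ exactly when $c=p-(d-h)$ satisfies $\lambda_h\ge c>\lambda_{h+1}$. This means $c\ge1$ and $h=\tilde\lambda_c$, and the condition $p\le d$ means $c\le h$. The cohomology of $\cS_\lambda Q\otimes\cO(-p)$ is then $\cS_\beta(V\oplus\CC)\otimes\det V$. Finally, $\det V\otimes\wedge^pV^*=\wedge^{h-c}V$. \qed

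\begin{prop}\label{rec}
Let $w$ be a word of rank $d$, and let $w'$ be obtained by deleting its last letter. Suppose that $(Y_w,\cS_\lambda Q_w)$ has a class of type $(a,\tau)$. Then some $(Y_{w'},\cS_\nu Q_{w'})$ has a class of type $(a',\tau')$, with one of the following alternatives.
\begin{itemize}
\item[$(\sB)$] The last letter is $\sB$, $\nu$ interlaces $\lambda$, and $(a',\tau')=(a,\tau)$.
\item[$(\sA_0)$] The last letter is $\sA$, $\nu$ interlaces $\lambda$, and $(a',\tau')=(a-d,\tau+d)$.
\item[$(\sA_c)$] The last letter is $\sA$, $c\ge1$ and $h=\tilde\lambda_c\ge c$, the module $\cS_\nu V$ occurs in $\cS_\beta(V\oplus\CC)\otimes\wedge^{h-c}V$, and
$$a'=a-(h-c),\qquad\tau'=\tau-(d-2h+c).$$
\end{itemize}
The difference $p-q$ drops by $c$ in case $(\sA_c)$ and is unchanged otherwise.
\end{prop}

{\it Proof:} The case of $\sB$ is the decomposition of $\cS_\lambda(Q_{w'}\oplus\cO)$. For $\sA$, filter the logarithmic forms on $Y_w$ by their degree on $Y_{w'}$, as in the Borel--Le Potier spectral sequence. Some graded piece has non-zero cohomology in degree $q$. Apply the Leray spectral sequence to this piece; the direct images are given by Lemma \ref{bott}. \qed

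\begin{corol}\label{finite}
Let $w$ be a word of rank $d$ with $H^{p,q}_{\log}(Y_w,\cS_\lambda Q_w)\ne0$, and let $(a,\tau)$ be the corresponding type. Then $w$ has at most $|\lambda|+a$ letters $\sA$, and $p-q\le|\lambda|^{3/2}$. If $\lambda=0$, then $\tau\le0$.
\end{corol}

{\it Proof:} Apply Proposition \ref{rec} until the word is empty. Neither the weight of the partition nor $a$ ever increases, and both stay non-negative. A step $(\sA_0)$ lowers $a$. A step $(\sA_c)$ lowers the weight, since $|\beta|+h-c=|\lambda|-1$, and it has $c^2\le|\lambda|$. This gives the first two claims. If $\lambda=0$, there is no step $(\sA_c)$, so $\tau$ never decreases; it ends at $0$. \qed

\medskip
The next examples are of the kind used in \cite{D} and \cite{LN4}.

\begin{prop}\label{grass}
Let $\nu$ be a partition of weight $s\ge1$ with column lengths $\delta_1,\dots,\delta_m\le e$. Let $G$ be the Grassmannian of rank $e$ quotients of $\CC^{e+s}$. Then $(G,\cS_\nu Q\otimes\det Q)$ has a class of type
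$$\Big(\sum_i\binom{\delta_i}2,\ \ \sum_i\delta_i(e-\delta_i)\Big).$$
\end{prop}

{\it Proof:} Put $\gamma_i=\nu_{i+1}+\nu_{i+2}+\cdots$. Then
$$a:=|\gamma|=\sum\binom{\delta_i}2,\qquad\nu+\gamma=(s,\gamma_1,\dots,\gamma_{e-1}),$$
and $\gamma$ fits in a rectangle with $e-1$ rows and $s$ columns. The bundle $\Omega_G^{es-a}=K_G\otimes\wedge^a(Q\otimes S^*)$ has the direct summand $K_G\otimes\cS_\gamma Q\otimes\cS_{\tilde\gamma}S^*$. Therefore $\Omega_G^{es-a}\otimes\cS_\nu Q\otimes\det Q$ has the direct summand
$$\cS_{\nu+\gamma}Q\otimes(\det Q)^{1-s}\otimes\cS_{\tilde\gamma}S^*\otimes(\det S)^e.$$
After adding $s$ to every entry, the sequence in Bott's theorem is
$$s,\quad\gamma_i-i\ \ (i=1,\dots,e-1),\quad j-1-\tilde\gamma_j\ \ (j=s,\dots,1).$$
The first entry exceeds all the others. The difference $(\gamma_i-i)-(j-1-\tilde\gamma_j)$ is positive if $(i,j)$ is a box of $\gamma$, and negative otherwise. So there is cohomology in degree $q=s(e-1)-a$. This gives
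$$\tau=q-a=s(e-1)-2a=\sum\delta_i(e-\delta_i).\eqno\qed$$

\section{Proof of Theorems \ref{main} and \ref{hook} and Corollary \ref{cor}}

\subsection{Proof of Theorem \ref{main} (i)}

We first iterate Proposition \ref{step}.

\begin{lem}\label{iter}
Let $M$ be a cone over $X$, let $E$ be nef of rank $d\geq1$ on $X$, and let $W$ be any bundle on $X$. Suppose that $(M,\cS_\lambda E\otimes W)$ has a class of type $(a,\tau)$. Then there are a cone $M_1$ and a word $w$ of rank $d$ such that $(M_1,W)$ and $(Y_w,\cS_\lambda Q_w)$ have classes whose types add up to $(a,\tau)$.
\end{lem}

{\it Proof:} Start with $Z(M,E,\emptyset)$, and apply Proposition \ref{step} as long as the rank is positive. This is possible because a quotient of a nef bundle is nef. At each stage we have a class of type $(a,\tau)$ on some $Z=Z(M_1,E_1,u)=M_1\times_YT$. Here $E_1$ has rank $e$ and $u$ has $d-e$ letters $\sB$.

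We claim that $u$ has at most $|\lambda|+a$ letters $\sA$. Let the class lie in $H^{p,q}_{\log}$ and have weight $\mu$. Filtering the forms by their degree on $M_1$, we find $j$ such that
$$\Omega^{p-j}_{M_1}(\log\Delta)\otimes\Omega^j_{T/Y}(\log\partial)\otimes\cS_\lambda(E_1)_u\otimes W$$
has non-zero cohomology in weight $\mu$. Lemma \ref{conelem} (i) gives $p-j-\mu\le\dim Y+l$, that is, $\dim T-\dim Y-j\le a$. The fibration $T\to Y$ is locally trivial with fibre $Y_{\sB^eu}$. By the Leray spectral sequence, $H^{j,*}_{\log}(Y_{\sB^eu},\cS_\lambda Q_{\sB^eu})\ne0$. The claim now follows from Corollary \ref{finite}.

Each step adds a letter to $u$, so the process stops, and then $e=0$. The last letter added is $\sB$, so $w=u$ is a word of rank $d$, and $Z=M_1\times Y_w$. The K\"unneth formula concludes the proof. \qed

\medskip
Now let the $E_j$ be nef and $L$ ample, and suppose that $H^{p,q}(X,\otimes_j\cS_{\lambda^j}E_j\otimes L)\ne0$. Apply Lemma \ref{iter} to the $t$ factors in turn, starting from the cone $X$. We obtain
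$$(n-p,\ p+q-n)=(a_0,\tau_0)+(a_1,\tau_1)+\dots+(a_t,\tau_t).$$
Here $(a_0,\tau_0)$ is the type of a class of $(M,L)$ for some cone $M$, and for $j\ge1$ we have $a_j\geq0$ and $\tau_j\le D_{\lambda^j}(d_j,a_j)$. Lemma \ref{conelem} gives $a_0\ge0$ and $\tau_0\le0$. Since $D$ is non-decreasing, $p+q-n\le D(n-p)$.

Finally let the $E_j$ be ample, and let $A$ be an ample line bundle. By the Bloch--Gieseker lemma \cite{BG}, for any $\kappa\geq 1$ there is a finite surjective $g:X'\to X$ with $X'$ smooth and $g^*A=(A')^\kappa$. For large $\kappa$ the bundles $E_j'=g^*E_j\otimes(A')^{-1}$ are nef, and
$$g^*(\otimes_j\cS_{\lambda^j}E_j)=\otimes_j\cS_{\lambda^j}E'_j\otimes(A')^k.$$
Since $g^*$ is injective on Dolbeault cohomology, the previous case applies. \qed

\subsection{Proof of Theorem \ref{main} (ii)}

Put $a=n-p$ and $b=n-q$, so that $b\ge a+k^{3/2}$. Choose words $w_j$ which realize the maximum defining $D(a)$. Let $Y=\prod Y_{w_j}$, with the product boundary $\partial$, and let $n_0=\dim Y$. By the K\"unneth formula and Corollary \ref{finite}, we have $H^{p_0,q_0}_{\log}(Y,\otimes_j\cS_{\lambda^j}Q_{w_j})\ne0$ for some $p_0,q_0$ with
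$$n_0-p_0\le a,\qquad p_0+q_0-n_0=D(a),\qquad p_0-q_0\le k^{3/2}.$$
In particular $n_0-q_0\le b$.

Each component of $\partial$ is relatively ample for the projective bundle in which it first appears. Hence $\sum b_i\partial_i$ is ample for suitable positive integers $b_i$. Apply Lemma \ref{cover} with $c_i=kb_i$ and $\kappa$ large. Put $X=\tilde Y$, $A=\cO(\sum b_i\tilde\partial_i)$ and $E_j=g^*Q_{w_j}\otimes A$. The $E_j$ are ample, and $H^{p_0,q_0}(X,\cV)\ne0$ for $\cV=\otimes_j\cS_{\lambda^j}E_j$.

It remains to adjust the degrees. Let $C$ be a curve of genus greater than $k$, and let $A_C$ be the line bundle of a point. Both $H^{0,1}(C,A_C^k)$ and $H^{1,0}(C,A_C^k)$ are non-zero. Replacing $X,E_j$ by $X\times C,\ E_j\boxtimes A_C$, we can raise either $n_0-p_0$ or $n_0-q_0$ by one without changing $p_0+q_0-n_0$. By Serre duality we thus reach
$$H^{a,b}(X,\cV^*)\ne0,\qquad\dim X=a+b+D(a)\ge n\ge a+b.$$

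If $\dim X>n$, choose a smooth hypersurface $H$ so ample that
$$H^i(X,\Omega_X^j\otimes\cV^*(-cH))=0\quad\mbox{for all }i<\dim X,\ j\geq0,\ c\ge1.$$
The restriction sequence and the sequence
$$0\to\Omega_H^{j-1}(-H)\to\Omega^j_X|_H\to\Omega_H^j\to0$$
show, by induction on $j$, that $H^i(H,\Omega^j_H\otimes\cV^*(-cH))=0$ for $i+j<\dim H$ and $c\ge1$. Since $a+b<\dim X$, the same sequences show that $H^{a,b}(X,\cV^*)\to H^{a,b}(H,\cV^*)$ is injective. Repeat this until the dimension is $n$, and apply Serre duality again. \qed

\subsection{Proof of Theorem \ref{hook}}

We begin with a lower bound for general partitions. The device of adding line bundles as direct summands comes from \cite{LN1}.

\begin{lem}\label{lower}
Let $R=(r_1,\dots,r_m)$. Let $\delta_1\ge\dots\ge\delta_m\ge1$ and $c\ge0$ be integers with $\delta_i\le r_i\le\delta_i+c\le d$. Then
$$D_{\tilde R}\Big(d,\sum_i\binom{\delta_i}2\Big)\ge\sum_i\delta_i(d-c-\delta_i).$$
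\end{lem}

{\it Proof:} Take $\nu$ and $G$ as in Proposition \ref{grass}, with $e=d-c$. The bundle $E=Q\oplus\cO^{\oplus c}$ is nef and $\det Q$ is ample. The skew diagram $\tilde R/\nu$ has at most $c$ boxes in each column, so $\cS_\nu Q$ is a direct summand of $\wedge_RE$. Now apply Theorem \ref{main} (i). \qed

\medskip
For the hook $\lambda$, put $e=d-r$ and
$$\Phi=\delta e+\alpha(e+\delta-1).$$
This is the value claimed in the theorem. It is non-decreasing in each of $\alpha\geq0$, $e\geq0$ and $\delta\geq1$. Lemma \ref{lower} with $(\delta_i)=(\delta,1,\dots,1)$ and $c=r-\delta$ gives $D_\lambda(d,a)\ge\Phi$.

Conversely, we show by induction on the length of $w$ that every class of type $(a,\tau)$ of $(Y_w,\cS_\lambda Q_w)$ has $\tau\le\Phi$. Apply Proposition \ref{rec}. For a hook, the only possible case $(\sA_c)$ is $c=1$. There $h=r$, $\beta=(\alpha)$ and $\tau-\tau'=e-r+1$. By Pieri's rule, in all cases $\nu$ is either zero or a hook with $\alpha'\le\alpha$ and length $r'\in\{r,r-1\}$. We use primes for the quantities attached to $\nu$, $w'$ and $a'$.

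If $\nu=0$, then $\tau'\le0$ by Corollary \ref{finite}, and so $\tau\le e\le\Phi$. Otherwise $\tau'\le\Phi'$ by induction, and there are three cases.

{\bf a)} In case $(\sB)$, and in case $(\sA_0)$ with $r'=r$, we have $e'\le e$ and $\delta'\le\delta$. Hence $\tau\le\tau'\le\Phi'\le\Phi$.

{\bf b)} In case $(\sA_1)$ with $r'=r$, Pieri's rule gives $\alpha'\le\alpha-1$. Hence $\Phi'\le\Phi-(e+\delta-1)$, while $\tau-\tau'=e-r+1\le e+\delta-1$.

{\bf c)} In cases $(\sA_0)$ and $(\sA_1)$ with $r'=r-1$, we have $e'=e+1$, $\delta'\le r-1$ and $a'\le a-(r-1)$. Thus $\binom{\delta'+1}2=\binom{\delta'}2+\delta'\le a$, and so $\delta'\le\delta-1$. Hence $\Phi'\le\Phi-(e-\delta+1)$, while $\tau-\tau'\le e-r+1\le e-\delta+1$.

In every case $\tau\le\Phi$. \qed

\subsection{Proof of Corollary \ref{cor}}

The bundle $\wedge_RE$ is a direct summand of $\otimes_i\wedge^{r_i}E$. Theorem \ref{main} (i) and Theorem \ref{hook} with $\alpha=0$ give the stated vanishing. By Theorem \ref{main} (ii), it follows that
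$$D\le\max\sum\delta_i(d-r_i),$$
the maximum being taken under $(*)$. This gives the upper bounds in (a) and (b). It gives the one in (c) too, since by convexity $(*)$ forces $\sum\delta_i\le m\delta$ there.

The lower bounds come from Lemma \ref{lower}. For (a), take $\delta_i=r_i$ and $c=0$. For (c), take $\delta_i=\delta$ and $c=r-\delta$. For (b), take a sequence satisfying $(*)$ with sum $s$ and sort it in decreasing order, which preserves $(*)$. With $c=r_1-1$ we obtain
$$D\ge\sum\delta_i(d-r_1+1-\delta_i)=s(d-r_1)-2\sum\binom{\delta_i}2\ge s(d-r_1)-2a.\eqno\qed$$

\begin{rem}
Let $d\geq2$ and $k\ge1$, and let $R$ consist of $a$ columns of length $d$ and $k$ columns of length $1$. Lemma \ref{lower} with $\delta_i=\min(r_i,2)$ and $c=d-2$ gives $D_{\tilde R}(d,a)\ge k$. So for symmetric powers the exponent $n-p+1$ in Theorem \ref{Man} cannot be lowered. Theorem \ref{Man} and Corollary \ref{cor} (a) also settle rank two: $D_{(\lambda_1,\lambda_2)}(2,a)$ equals $\lambda_1-\lambda_2$ for $a\ge\lambda_2$, and $0$ for $a<\lambda_2$.
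\end{rem}

\begin{rem}\label{weak}
Let the $E_j$ be nef, and let $F_i$ be bundles of ranks $f_i$ such that $W=\otimes_i\wedge^{s_i}F_i$ is ample. Then
$$H^{p,q}(X,\otimes_j\cS_{\lambda^j}E_j\otimes W)=0\quad\mbox{for}\quad p+q-n>D(n-p)+\sum s_i(f_i-s_i).$$
For $t=0$ this is the first statement of Theorem \ref{LN}.

To see it, let $G\to X$ be the fibre product of the Grassmann bundles of rank $s_i$ quotients of the $F_i$. The product $L$ of the determinants of the universal quotients is ample on $G$, since $G$ embeds in $\PP(W^*)$. On a Grassmannian, $H^{p,q}(\det Q)=0$ unless $p=q=0$ \cite[Corollary 5.12]{LN2}. Hence $H^{p,q}_{\log}(M,W)=H^{p,q}_{\log}(M\times_XG,L)$ for every cone $M$ over $X$. Since $M\times_XG$ is a cone over $G$, Lemma \ref{conelem} shows that every class of $(M,W)$ has $a_0\ge0$ and $\tau_0\le\sum s_i(f_i-s_i)$. The rest of the proof of Theorem \ref{main} (i) is unchanged.
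\end{rem}

\begin{thebibliography}{AMPW}

\bibitem[AN]{AN} Y. Akizuki, S. Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. 30 (1954), 266--272.

\bibitem[AMPW]{AMPW} D. Arapura, K. Matsuki, D. Patel, J. W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, arXiv:1806.01137.

\bibitem[BG]{BG} S. Bloch, D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.

\bibitem[B]{B} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[C]{C} P.-E. Chaput, \emph{Th\'eor\`emes d'annulation et lieux de d\'eg\'en\'erescence en petit corang}, Doc. Math. 9 (2004), 499--525.

\bibitem[CY]{CY} K.-C. Chen, J.-D. Yu, \emph{The K\"unneth formula for the twisted de Rham and Higgs cohomologies}, arXiv:1608.08700.

\bibitem[D]{D} J.-P. Demailly, \emph{Vanishing theorems for tensor powers of an ample vector bundle}, Invent. Math. 91 (1988), 203--220.

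\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67.

\bibitem[ESY]{ESY} H. Esnault, C. Sabbah, J.-D. Yu, \emph{$E_1$-degeneration of the irregular Hodge filtration}, arXiv:1302.4537.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[LN1]{LN1} F. Laytimi, W. Nahm, \emph{Vanishing theorems for products of exterior and symmetric powers}, arXiv:math/9809064.

\bibitem[LN2]{LN2} F. Laytimi, W. Nahm, \emph{A generalization of Le Potier's vanishing theorem}, Manuscripta Math. 113 (2004), 165--189. Numbering as in arXiv:math/0210010.

\bibitem[LN3]{LN3} F. Laytimi, W. Nahm, \emph{A vanishing theorem}, Nagoya Math. J. 180 (2005), 35--43.

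\bibitem[LN4]{LN4} F. Laytimi, W. Nahm, \emph{A general vanishing theorem}, arXiv:1211.6283.

\bibitem[LP1]{LP1} J. Le Potier, \emph{Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann. 218 (1975), 35--53.

\bibitem[LP2]{LP2} J. Le Potier, \emph{Cohomologie de la grassmannienne \`a valeurs dans les puissances ext\'erieures et sym\'etriques du fibr\'e universel}, Math. Ann. 226 (1977), 257--270.

\bibitem[M]{M} L. Manivel, \emph{Vanishing theorems for ample vector bundles}, Invent. Math. 127 (1997), 401--416.

\bibitem[S]{S} A. J. Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. 233 (1978), 229--256.

\end{thebibliography}

\end{document}
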